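\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand\ee{\nopagebreak\mbox{\ }\hfill$\diamond$}

\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
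\newcommand\Mat{\operatorname{Mat}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\eps{\varepsilon}

\begin{document}


\title{Critical temperatures for crystals of C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a C$^*$-algebra with an almost periodic time evolution. Laca, Neshveyev and Yamashita found a sufficient condition for all KMS$_\beta$-states on $A$ to be of finite type, that is, induced from traces on the crystal $A_c=A_0/I$. They asked for a description of the critical inverse temperature $\beta_c$ above which this happens. We give a condition that is necessary and sufficient, for every real $\beta$ and with no assumptions on the system. When $A$ and $I$ are unital, we show that their condition gives exactly $\beta_c$ once it is imposed at high energies only. We also show that in this case a KMS$_\beta$-state of infinite type exists if and only if $\beta$ is the exponential growth rate of the dimensions of the spectral subspaces with respect to a trace on $A_0$. Thus $\beta_c$ is the largest finite growth rate. A version of this formula holds for infinitely generated systems with summable generators. Examples show that $\beta_c$ cannot be read off from the partition functions of the crystal, and that without a condition on generators it is not determined by the dimensions.
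\end{abstract}

\maketitle

\section{Introduction}

For many C$^*$-dynamical systems there is a temperature below which the equilibrium states become easy to describe. Each of them is a generalized Gibbs state on a Fock space, built from a trace on a smaller algebra. Following Exel and Laca~\cite{EL}, such states are said to be of finite type. This picture was developed for Pimsner--Toeplitz algebras by Laca and Neshveyev~\cite{LN}, for Nica--Toeplitz algebras by Afsar, Larsen and Neshveyev~\cite{ALN}, and for C$^*$-algebras of right LCM semigroups by Neshveyev and Stammeier~\cite{NS}.

Laca, Neshveyev and Yamashita~\cite{LNY} extended it to an arbitrary C$^*$-algebra $A$ with an almost periodic dynamics. The smaller algebra is then the crystal $A_c=A_0/I$, where $A_\lambda$ are the spectral subspaces and $I$ is the closed ideal spanned by $A_\lambda A_\lambda^*$, $\lambda>0$. Their main result \cite[Theorem~3.14]{LNY} concerns families of closed right $A_0$-submodules $B_\lambda\subset A_\lambda$, $\lambda>0$, and the conditions
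\begin{enumerate}
\item[(C1)] $\sum_\lambda B_\lambda A_{\mu-\lambda}$ is dense in $A_\mu$ for all $\mu>0$;
\item[(C2)] $\sum_\lambda e^{-\beta\lambda}\dim_\tau B_\lambda<1$ for all tracial states $\tau$ on $A_0$.
\end{enumerate}
It states that if these hold for all $\beta>\beta_0\ge0$, then for such $\beta$ every KMS$_\beta$-state is of finite type. The authors note that $\beta_0$ is a crude bound, and they pose the problem of characterizing the least number $\beta_c$ above which the conclusion holds.

Sharp results have been available in the presence of extra structure. For full circle actions on unital algebras, Pinzari, Watatani and Yonetani \cite[Corollary~2.6]{PWY} identified the largest inverse temperature with the logarithm of the spectral radius of an operator on traces. For gauge actions on Pimsner algebras of finite rank correspondences, Kakariadis~\cite{K1} introduced entropies of traces and a strong entropy. He showed that the latter bounds $\beta_c$ from above, and that a positive bound is attained when the coefficient algebra is commutative. For product systems see~\cite{K2} and \cite[Section~7]{ALN}. These works rely on tensor powers of correspondences. A general almost periodic system has nothing of this kind, and its spectrum can be dense in $\R$.

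Our starting point (Section~\ref{sec:infinite}) is an exact criterion that needs no hypotheses. For any $\beta\in\R$, all KMS$_\beta$-states are of finite type if and only if for every $h\in I$ there are finitely many elements $x_i$ of degrees $\lambda_i$ in the unitization of $A$ such that
\[
\sum_ix_ix_i^*=1\qquad\text{and}\qquad\Big\|\sum_ie^{-\beta\lambda_i}h^*x_i^*x_ih\Big\|<1
\]
(Theorem~\ref{thm:general}). It rests on a comparison lemma modelled on the theory of Cuntz and Pedersen~\cite{CP} and on Haagerup's characterization of algebras without traces \cite[Lemma~2.1]{H}.

In Section~\ref{sec:fg} we solve the problem of~\cite{LNY} for finitely generated systems, by which we mean that $A$ and $I$ are unital. First we prove a converse to the theorem quoted above (Theorem~\ref{thm:modules}). Suppose (C1) is required only for large $\mu$. Then suitable modules $B_\lambda$, $\lambda>0$, exist \emph{if and only if} $\beta>\beta_c$. If in addition all real $\lambda$ are allowed, they exist if and only if all KMS$_\beta$-states are of finite type. Then we remove the choices altogether. For a tracial state $\tau$ on $A_0$, put
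\begin{equation}\label{eq:chi}
\chi(\tau)=\limsup_{\lambda\to+\infty}\frac{\log\dim_\tau A_\lambda}{\lambda}\in[-\infty,+\infty].
\end{equation}
This is an analogue of the tracial entropy of~\cite{K1}. We show that the inverse temperatures of KMS-states of infinite type are exactly the finite values of $\chi$ (Theorem~\ref{thm:growth}). In particular,
\[
\beta_c=\max\{\chi(\tau)\colon\chi(\tau)<+\infty\}.
\]
Traces on the crystal alone do not suffice here, even when the Fock representation is faithful (Example~\ref{ex:tree}).

In Section~\ref{sec:summable} we allow infinitely many generators, with degrees $\mu_j$ satisfying $\sum_je^{-\alpha\mu_j}<\infty$. We determine for which $\beta>\alpha$ there are states of infinite type, and we express $\max\{\alpha,\beta_c\}$ through growth rates (Theorem~\ref{thm:summable}). We also show that above this number every tracial state on the crystal gives rise to a KMS$_\beta$-state. The use of slowly decaying weights in this part goes back to Patterson~\cite{P}. We borrow it from Christensen and Vaes \cite[Lemma~3.1]{CV}, who, extending~\cite{CT}, characterized the existence of conformal measures by the growth of a cocycle along an orbit.

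Some assumption on generators is unavoidable. In Example~\ref{ex:nogo} we give two systems that satisfy (C1) and (C2) and have the same dimension functions, but different $\beta_c$. So in the full generality of~\cite{LNY} a formula in terms of these functions does not exist, and there we have only the criterion of Theorem~\ref{thm:general}.

\bigskip

\section{Equilibrium states of infinite type}\label{sec:infinite}

\subsection{Traces and spectral subspaces}
Throughout the paper $\sigma$ is an almost periodic dynamics on a C$^*$-algebra $A$, so the spaces $A_\lambda=\{a\colon\sigma_t(a)=e^{it\lambda}a\text{ for all }t\}$ span a dense subspace. We call $x\in A_\lambda$ \emph{homogeneous} and write $\deg x=\lambda$. As in~\cite{LNY}, let
\[
I_\lambda=\overline{A_\lambda A_\lambda^*},\qquad I=\overline{\textstyle\sum_{\lambda>0}I_\lambda},\qquad A_c=A_0/I,\qquad X_\lambda=A_\lambda/\overline{A_\lambda I},
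\]
and let $E\colon A\to A_0$ be the canonical conditional expectation. The Fock module is $\bigoplus_{\lambda\ge0}X_\lambda$. KMS-states are $\sigma$-invariant by definition. By polarization, the KMS$_\beta$-states are precisely the states $\tau\circ E$, where $\tau$ is a state on $A_0$ with
\begin{equation}\label{eq:KMS}
\tau(xx^*)=e^{-\beta\lambda}\tau(x^*x)\qquad(x\in A_\lambda,\ \lambda\in\R).
\end{equation}

Given a finite positive trace $\tau$ on a C$^*$-algebra and a right C$^*$-Hilbert module $Y$ over it, put
\begin{equation}\label{eq:Tr}
\Tr^Y_\tau(T)=\sup_J\sum_{\xi\in J}\tau(\langle\xi,T\xi\rangle)\qquad(T\in\LL(Y)_+),
\end{equation}
where $J$ runs through the finite families in $Y$ with $\sum_{\xi\in J}\theta_{\xi,\xi}\le1$. By \cite[Theorem~1.1]{LN}, this is a trace and $\Tr^Y_\tau(\theta_{\xi,\xi})=\tau(\langle\xi,\xi\rangle)$. Moreover, the supremum can be replaced by the limit along any approximate unit of $\K(Y)$ consisting of such sums. We write $\dim_\tau Y=\Tr^Y_\tau(1)$.

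A vector in a representation $\pi$ of $A$ is a \emph{vacuum vector} if it is killed by $\pi(I)$. A state is of \emph{finite type} if its GNS-representation is generated by vacuum vectors, and of \emph{infinite type} if this representation has no nonzero vacuum vectors. We will use the following results.

\begin{theorem}[{\cite[Proposition~3.11 and Theorem~3.13]{LNY}}]\label{thm:LNY}
Every KMS$_\beta$-state is the sum of a positive KMS$_\beta$-functional of finite type and one of infinite type. Induction by the Fock module gives a bijection from the positive traces $\tau$ on $A_c$ with
\[
Z_\tau(\beta):=\sum_{\lambda\ge0}e^{-\beta\lambda}\dim_\tau X_\lambda=1
\]
onto the KMS$_\beta$-states of finite type.
\end{theorem}

Denote by $\Sigma$ the set of $\beta\in\R$ for which there is a KMS$_\beta$-state of infinite type. Thus $\beta\notin\Sigma$ if and only if all KMS$_\beta$-states are of finite type, and $\beta_c=\sup\Sigma$, with $\sup\emptyset=-\infty$.

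Let $\phi$ be a KMS-state with GNS-triple $(H_\phi,\pi_\phi,\xi_\phi)$. We use the same letter for its normal extension to $\pi_\phi(A)''$, which is faithful \cite[Section~5.3]{BR}. The projection $Q$ onto the vacuum vectors lies in $\pi_\phi(A_0)''$ and satisfies $\phi(Q)=1-\|\phi|_I\|$. Hence $\phi$ is of infinite type if and only if $\|\phi|_I\|=1$. In particular, adjoining a unit to $A$ changes neither $I$ nor $\Sigma$. \emph{From now on we assume that $A$ is unital.}

For a tracial state $\tau$ on $A_0$ and $a\in(A_0)_+$, write $\tau_\lambda(a)=\Tr_\tau^{A_\lambda}(a)$, where $a$ acts by left multiplication. Then $\tau_0=\tau$, and $\tau_\lambda(\xi\xi^*)=\tau(\xi^*\xi)$ for $\xi\in A_\lambda$. When $\tau$ and $\beta$ are fixed, we put
\[
m(\lambda)=e^{-\beta\lambda}\dim_\tau A_\lambda=e^{-\beta\lambda}\tau_\lambda(1).
\]

\begin{lemma}\label{lem:traces}
Assume $\tau$ is a tracial state on $A_0$ and $\lambda,\mu\in\R$.
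\begin{enumerate}
\item For $x\in A_\mu$ we have $\tau_\lambda(xx^*)=\tau_{\lambda-\mu}(x^*x)$.
\item Let $\tau=\phi|_{A_0}$ for a KMS$_\beta$-state $\phi$, and let $B\subset A_\lambda$ be a closed right submodule. Then the projection $Q_B$ onto $\overline{\pi_\phi(B)H_\phi}$ lies in $\pi_\phi(A_0)''$, and $\phi(Q_B)=e^{-\beta\lambda}\dim_\tau B$. In particular, $\phi(a)\le m(\lambda)\le1$ for all positive contractions $a\in I_\lambda$.
\end{enumerate}
\end{lemma}

\bp
(1) If $J\subset A_\lambda$ is finite and $\sum_{\xi\in J}\xi\xi^*\le1$, then, as $x^*\xi\in A_{\lambda-\mu}$,
\[
\sum_{\xi\in J}\tau(\xi^*xx^*\xi)=\sum_{\xi\in J}\tau_{\lambda-\mu}(x^*\xi\xi^*x)\le\tau_{\lambda-\mu}(x^*x).
\]
This gives one inequality. The other follows by applying it to $x^*$.

(2) This is the argument from the proof of \cite[Theorem~3.14]{LNY}. Take an approximate unit of $\overline{BB^*}\cong\K(B)$ consisting of finite sums $\sum\xi\xi^*$, $\xi\in B$. Its image converges strongly to $Q_B$, and it remains to apply~\eqref{eq:KMS}.
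\ep

\subsection{A necessary and sufficient condition}
By a \emph{family} we mean an indexed collection of homogeneous elements with specified degrees. For a finite family $\cX$, put
\[
g_\beta(\cX)=\sum_{x\in\cX}e^{-\beta\deg x}x^*x,\qquad c_\beta(\cX)=\|g_\beta(\cX)\|.
\]
The product $\cX\cY$ is the family of all $xy$, with $x\in\cX$ and $y\in\cY$. Clearly $c_\beta(\cX\cY)\le c_\beta(\cX)c_\beta(\cY)$. An observation that we use repeatedly is that \emph{the elements of $\cX^n$ have at most $(n+1)^{|\cX|}$ different degrees}.

\begin{lemma}\label{lem:comparison}
Assume $a,u\in A_0$ are positive, $u$ is invertible, and $\phi(a)<\phi(u)$ for all KMS$_\beta$-states $\phi$. Then there is a finite family $\cX$ such that $\sum_{x\in\cX}xx^*=a$ and $g_\beta(\cX)\le u$.
\end{lemma}

\bp
Let $V$ be the set of finite sums of elements $yy^*-e^{-\beta\deg y}y^*y$, with $y$ homogeneous. Replacing $y$ by $e^{-\beta(\deg y)/2}y^*$ changes the sign of such an element, so $V$ is a real vector space.

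We claim that $u-a+V$ meets the open cone of positive invertible elements of $A_0$. Otherwise the Hahn--Banach theorem gives a state $\tau$ on $A_0$ with $\tau|_V=0$ and $\tau(u-a)\le0$. Then $\tau\circ E$ is a KMS$_\beta$-state by~\eqref{eq:KMS}, contrary to the assumption. Hence there are $\eps>0$ and a finite family $\cY$ such that
\[
a+g_\beta(\cY)+\eps\le k,\qquad\text{where}\quad k=u+\sum_{y\in\cY}yy^*.
\]

Put $\cZ=k^{-1/2}\cY$ and $v=k^{-1/2}u^{1/2}$, so that $vv^*+\sum_{z\in\cZ}zz^*=1$. For $n\ge1$, let $\cX$ be the union of the families $a^{1/2}\cZ^jv$, $0\le j<n$, and $a^{1/2}\cZ^n$. Then $\sum_{x\in\cX}xx^*=a$. In terms of the positive map $L(b)=\sum_{z\in\cZ}e^{-\beta\deg z}z^*bz$, we have
\[
g_\beta(\cX)=\sum_{j=0}^{n-1}v^*L^j(a)v+L^n(a).
\]

Now $L(k)=g_\beta(\cY)\le k-a-\eps$. With $\theta=\|a\|/(\|a\|+\eps)<1$ this gives $a\le\theta(a+\eps)\le\theta(k-L(k))$. Summing a telescoping series, we see that the first term above is at most $\theta v^*kv=\theta u$. We also have $L^n(a)\le L^n(k)\le(1-\eps/\|k\|)^nk$. As $u$ is invertible, $g_\beta(\cX)\le u$ for large $n$.
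\ep

\begin{theorem}\label{thm:general}
For every $\beta\in\R$, the following conditions are equivalent:
\begin{enumerate}
\item all KMS$_\beta$-states on $A$ are of finite type;
\item for every $h\in I$ there is a finite family $\cX$ such that $\sum_{x\in\cX}xx^*=1$ and $\|h^*g_\beta(\cX)h\|<1$.
\end{enumerate}
\end{theorem}

\bp
Assume (1) and take $h\in I$. Consider the increasing sequence $u_n=\frac12(hh^*+\frac1n)^{-1}$. Let $\phi$ be a KMS$_\beta$-state with vacuum projection $Q$. Then $\pi_\phi(hh^*)Q=0$, so $\phi(u_n)\ge\frac n2\phi(Q)\to\infty$. The set of KMS$_\beta$-states is weakly$^*$ compact, so there is $n$ such that $\phi(u_n)>1$ for all of them. Lemma~\ref{lem:comparison} with $a=1$ and $u=u_n$ gives a family $\cX$ with $\sum xx^*=1$ and $h^*g_\beta(\cX)h\le h^*u_nh\le\frac12$.

Conversely, assume $\phi$ is a KMS$_\beta$-state of infinite type. Then $\pi_\phi|_I$ is nondegenerate. By the Cohen--Hewitt theorem we can write $\xi_\phi=\pi_\phi(h)\zeta$ with $h\in I$, and after rescaling $\|\zeta\|=1$. If $\sum_{x\in\cX}xx^*=1$, then
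\[
1=\phi(g_\beta(\cX))=(\pi_\phi(h^*g_\beta(\cX)h)\zeta,\zeta)\le\|h^*g_\beta(\cX)h\|.
\]
So (2) fails.
\ep

\subsection{Frames}
To get a formula for $\beta_c$, we need to control how $I$ is generated.

\begin{definition}
A \emph{frame} is an at most countable family $\cS$ such that the finite partial sums of $\sum_{s\in\cS}ss^*$ form an approximate unit of $I$. A family is \emph{positive} if all its degrees are strictly positive. A positive frame is \emph{$\alpha$-summable}, where $\alpha\in\R$, if $\sum_{s\in\cS}e^{-\alpha\deg s}<\infty$. We say that $(A,\sigma)$ is \emph{finitely generated} if $I$ is unital.
\end{definition}

A system is finitely generated if and only if it has a finite positive frame. Indeed, if $I$ is unital, then it coincides with its dense ideal spanned by $A_\lambda A_\lambda^*$, $\lambda>0$. Since $ab^*+ba^*\le aa^*+bb^*$, there is a finite positive family $\cY$ such that $k=\sum_{y\in\cY}yy^*$ is invertible in $I$. Then $k^{-1/2}\cY$ is a frame. The converse is obvious.

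Elements of a frame $\cS$ are contractions, and $\sum_sss^*\xi=\xi$ for $\xi\in A_\nu$, $\nu>0$. For a state $\phi$ of infinite type we have $\sum_s\pi_\phi(ss^*)=1$ strongly, and hence
\begin{equation}\label{eq:words}
\sum_{s\in\cS^n}\pi_\phi(ss^*)=1\qquad\text{for all}\quad n\ge1.
\end{equation}
Next, let $\tau$ be a tracial state on $A_0$. We have
\begin{equation}\label{eq:frame}
\dim_\tau A_\nu=\sum_{s\in\cS}\tau_{\nu-\deg s}(s^*s)
\end{equation}
for all $\nu>0$, and for all $\nu\in\R$ if $\tau\circ E$ is of infinite type. For in both cases $\sum_s\tau(\xi^*ss^*\xi)=\tau(\xi^*\xi)$ for $\xi\in A_\nu$. Hence $\tau_\nu(1)=\sum_s\tau_\nu(ss^*)$ by~\eqref{eq:Tr}, and Lemma~\ref{lem:traces}(1) applies.

\begin{example}\label{ex:frames}
Consider the Pimsner--Toeplitz algebra of a correspondence $Y=\bigoplus_{\lambda>0}Y_\lambda$ over a unital algebra, with unital left action and the dynamics of \cite[Example~2.3]{LNY}. Assume the sum is countable and there are finite sets $J_\lambda\subset Y_\lambda$ with $\sum_{\xi\in J_\lambda}\theta_{\xi,\xi}=1$ on $Y_\lambda$. Then the generators $S_\xi$, $\xi\in\bigcup_\lambda J_\lambda$, form a positive frame.

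Similarly, let $S$ be a right LCM semigroup with a scale $N$, as in \cite[Example~3.17]{LNY}. If $S\setminus\ker N=\bigcup_{j\ge1}t_jS$, then the elements $\prod_{i<j}(1-v_{t_i}v_{t_i}^*)v_{t_j}$ form a positive frame in $C^*(S)$, with degrees $\log N(t_j)$. Note also that frames pass to equivariant quotients.\ee
\end{example}

The next lemma says that, in the absence of states of infinite type, a finite part of a frame can be traded for a family of small weight.

\begin{lemma}\label{lem:core}
Assume $\cS$ is an $\alpha$-summable frame.
\begin{enumerate}
\item If $\beta>\alpha$ and $\beta\notin\Sigma$, then there is $\theta\in(0,1)$ with the following property. For every $\eta>0$ there is a frame $\cX\sqcup\cR$ such that $\cX$ is finite, $\cR\subset\cS$,
\[
c_\beta(\cX)\le\theta\qquad\text{and}\qquad\sum_{s\in\cR}e^{-\alpha\deg s}\le\eta.
\]
If $\cS$ is finite, we can take $\cR=\emptyset$.
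\item The set $\Sigma\cap(\alpha,+\infty)$ is bounded above and closed in $(\alpha,+\infty)$.
\end{enumerate}
\end{lemma}

\bp
For KMS$_\beta$-states we have $\|\phi|_I\|=\sum_s\phi(ss^*)$, and $\phi(ss^*)\le e^{-\beta\deg s}$. It follows that $\beta\notin\Sigma$ for large $\beta$. It also follows that, for $\beta>\alpha$, the function $\phi\mapsto\|\phi|_I\|$ is continuous on the KMS$_\beta$-states. If $\beta\notin\Sigma$, then by compactness there is $\theta\in(0,1)$ with $\|\phi|_I\|<\theta$ for all such states. Choose a cofinite subfamily $\cR\subset\cS$ satisfying the required estimate. Lemma~\ref{lem:comparison} with $a=\sum_{s\in\cS\setminus\cR}ss^*$ and $u=\theta1$ gives $\cX$. This proves (1).

Take $\eta<1-\theta$ in (1). For $\beta'>\alpha$ close to $\beta$, every KMS$_{\beta'}$-state $\phi$ satisfies $\|\phi|_I\|\le c_{\beta'}(\cX)+\eta<1$. This completes the proof of (2).
\ep

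\bigskip

\section{Finitely generated systems}\label{sec:fg}

In this section we assume that $I$ is unital, and we fix a finite positive frame $\cS$. It is $\alpha$-summable for all $\alpha$, so $\Sigma$ is closed and bounded above by Lemma~\ref{lem:core}.

\subsection{Covering by submodules}
Consider the following weakening of (C1):
\begin{enumerate}
\item[(C1$'$)] $\sum_\lambda B_\lambda A_{\mu-\lambda}$ is dense in $A_\mu$ for all sufficiently large $\mu$.
\end{enumerate}

\begin{theorem}\label{thm:modules}
Assume $(A,\sigma)$ is finitely generated and $\beta\in\R$. Then:
\begin{enumerate}
\item all KMS$_\beta$-states are of finite type if and only if there are closed right $A_0$-submodules $B_\lambda\subset A_\lambda$, $\lambda\in\R$, satisfying \textup{(C1$'$)} and \textup{(C2)};
\item $\beta>\beta_c$ if and only if there are such submodules with $B_\lambda=0$ for all $\lambda\le0$.
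\end{enumerate}
In both cases it suffices to use finitely many nonzero modules.
\end{theorem}

Call a finite family $\cX$ a \emph{cover} if $\sum_{x\in\cX}xx^*$ acts as the identity on $A_\mu$ for all large $\mu$. Finite frames are covers. If in a cover we replace an element $x$ by the family $x\cY$, where $\cY$ is a cover, we again get a cover. In particular, products of covers are covers. We need two lemmas. The first one converts covers into modules.

\begin{lemma}\label{lem:rounding}
Assume $\cX$ is a cover with $c_\beta(\cX)<1$. Then there are modules $B_\lambda$ satisfying \textup{(C1$'$)} and \textup{(C2)}, with only finitely many of them nonzero. If $\cX$ is positive, then we can take $B_\lambda=0$ for $\lambda\le0$.
\end{lemma}

\bp
Choose $n\ge1$ such that $2Nc_\beta(\cX)^n<1$, where $N=(n+1)^{|\cX|}$, and put $\delta=1/(2N)$. Define
\[
b_\lambda=\sum_{x\in\cX^n,\ \deg x=\lambda}xx^*\in I_\lambda,\qquad B_\lambda=\overline{(b_\lambda-\delta)_+A_\lambda}.
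\]
At most $N$ of the elements $b_\lambda$ are nonzero.

Let $f(t)=\min\{1,t/\delta\}$. Then $f(b_\lambda)^{1/2}\xi=\xi$ for $\xi\in B_\lambda$. So for every finite family $J\subset B_\lambda$ with $\sum_{\xi\in J}\xi\xi^*\le1$, we actually have $\sum_{\xi\in J}\xi\xi^*\le f(b_\lambda)\le\delta^{-1}b_\lambda$. Applying $\tau_\lambda$, we get
\[
\dim_\tau B_\lambda\le\delta^{-1}\tau_\lambda(b_\lambda)=2N\sum_{x\in\cX^n,\ \deg x=\lambda}\tau(x^*x).
\]
Hence $\sum_\lambda e^{-\beta\lambda}\dim_\tau B_\lambda\le2Nc_\beta(\cX^n)<1$, which is (C2).

For large $\mu$, the element $\sum_\lambda b_\lambda$ acts as the identity on $A_\mu$. Since $\sum_\lambda(b_\lambda-\delta)_+\ge\sum_\lambda b_\lambda-\frac12$, the left-hand side acts on $A_\mu$ as an invertible operator. Thus $A_\mu=\sum_\lambda(b_\lambda-\delta)_+A_\mu$. Finally, $(b_\lambda-\delta)_+$ lies in $I_\lambda$, hence in $\overline{B_\lambda A_\lambda^*}$. So $(b_\lambda-\delta)_+A_\mu\subset\overline{B_\lambda A_{\mu-\lambda}}$, and (C1$'$) follows.
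\ep

\begin{lemma}\label{lem:positive}
For every $\beta>\beta_c$ there is a positive cover $\cY$ with $c_\beta(\cY)<1$.
\end{lemma}

\bp
Let $\beta_*$ be the infimum of all $\beta$ for which such a cover exists. Then $\beta_*<+\infty$, since $c_\beta(\cS)\to0$ as $\beta\to+\infty$. For a positive family the function $\beta\mapsto c_\beta$ is nonincreasing, so such covers exist for all $\beta>\beta_*$. Suppose that $\beta_*>\beta_c$.

By Lemma~\ref{lem:core} there is a finite frame $\cX$ with $c_{\beta_*}(\cX)\le\theta<1$. Let $L>0$ bound the absolute values of its degrees, and choose $\eta>0$ with $\theta e^{\eta L}<1$. Take a positive cover $\cY$ with $c_{\beta_*+\eta}(\cY)<1$, and let $M$ bound its degrees. For $t\ge0$, let $\cY_t$ be the family of products $y_1\cdots y_k$ of elements of $\cY$ such that
\[
\deg(y_1\cdots y_{k-1})\le t<\deg(y_1\cdots y_k).
\]
It arises from $\cY$ by finitely many replacements of an element $y$ by $y\cY$, so it is a cover. Its degrees lie in $(t,t+M]$. Therefore
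\[
c_{\beta_*}(\cY_t)\le e^{\eta(t+M)}\sum_{k\ge1}c_{\beta_*+\eta}(\cY)^k=Ce^{\eta t},
\]
with $C$ independent of $t$.

The cover $\cX^n\cY_{nL}$ is positive, and $c_{\beta_*}(\cX^n\cY_{nL})\le C(\theta e^{\eta L})^n<1$ for large $n$. By continuity, $c_\beta(\cX^n\cY_{nL})<1$ for some $\beta<\beta_*$, which is a contradiction.
\ep

\bp[Proof of Theorem~\ref{thm:modules}]
If $\beta\notin\Sigma$, then Lemma~\ref{lem:core} provides a cover with $c_\beta<1$. If $\beta>\beta_c$, then Lemma~\ref{lem:positive} provides a positive one. In both cases Lemma~\ref{lem:rounding} gives the required modules.

For the converse we argue as in~\cite{LNY}. Assume the modules $B_\lambda$ satisfy (C1$'$) and $\phi$ is a KMS$_\beta$-state of infinite type. For large $n$, all elements of $\cS^n$ have large degree, so they lie in $\overline{\sum_\lambda B_\lambda A}$. Then $\bigvee_\lambda Q_{B_\lambda}=1$ by~\eqref{eq:words}. Since $\phi$ is a normal trace on $\pi_\phi(A_0)''$, Lemma~\ref{lem:traces}(2) gives
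\[
1\le\sum_\lambda\phi(Q_{B_\lambda})=\sum_\lambda e^{-\beta\lambda}\dim_\tau B_\lambda,\qquad\tau=\phi|_{A_0}.
\]
So (C1$'$) and (C2) imply $\beta\notin\Sigma$. If $B_\lambda=0$ for $\lambda\le0$, then (C2) persists as $\beta$ increases. Hence $\Sigma$ does not meet $[\beta,+\infty)$, and $\beta>\beta_c$ because $\Sigma$ is closed.
\ep

\begin{remark}
Part (2) is false with (C1) in place of (C1$'$). Take $A=\Mat_{n+1}(\C)$ with the Hamiltonian $\operatorname{diag}(0,1,\dots,1)$. Then $\beta_c=-\infty$. But (C1) forces $B_1=A_1$, and then (C2) forces $\beta>\log n$.\ee
\end{remark}

\subsection{Growth rates}
Recall the growth rate $\chi(\tau)$ defined by~\eqref{eq:chi}, where $\log0=-\infty$.

\begin{theorem}\label{thm:growth}
Assume $(A,\sigma)$ is finitely generated and $\beta\in\R$. Then a KMS$_\beta$-state of infinite type exists if and only if $\beta=\chi(\tau)$ for some tracial state $\tau$ on $A_0$. Consequently, $\beta_c$ is the largest finite value of $\chi$, and $\beta_c=-\infty$ if $\chi$ has no finite values.
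\end{theorem}

\bp
Let $\phi$ be a KMS$_\beta$-state of infinite type and $\tau=\phi|_{A_0}$. As $m\le1$, we have $\chi(\tau)\le\beta$. By~\eqref{eq:words}, for every $n$ there is a degree $\lambda_n$ of $\cS^n$ such that
\[
(n+1)^{-|\cS|}\le\sum_{s\in\cS^n,\ \deg s=\lambda_n}\phi(ss^*)\le m(\lambda_n).
\]
The second inequality holds by Lemma~\ref{lem:traces}(2). Since $\lambda_n\ge n\min_{s\in\cS}\deg s$, we get $\chi(\tau)=\beta$.

Conversely, suppose that $\chi(\tau)=\beta$, but $\beta\notin\Sigma$. By Lemma~\ref{lem:core} there are $\theta\in(0,1)$ and a finite frame $\cX$ with $c_\beta(\cX)\le\theta$. Let $L>0$ bound the absolute values of its degrees. Given $\lambda>0$, put $n=\lfloor\lambda/2L\rfloor$. For $x\in\cX^j$ with $j\le n$ we have $\lambda-\deg x\ge\lambda/2>0$. It follows by induction that $\sum_{x\in\cX^n}xx^*$ acts as the identity on $A_\lambda$. So Lemma~\ref{lem:traces}(1) gives
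\[
\dim_\tau A_\lambda=\sum_{x\in\cX^n}\tau_{\lambda-\deg x}(x^*x).
\]
For every $\nu$, the sum of $x^*x$ over the elements $x\in\cX^n$ of degree $\nu$ is at most $e^{\beta\nu}\theta^n$. Hence
\[
m(\lambda)\le(n+1)^{|\cX|}\,\theta^n\sup\{m(\mu)\colon\lambda/2\le\mu\le3\lambda/2\}.
\]
Since $\chi(\tau)=\beta$, for every $\eps>0$ the supremum is at most $e^{\eps\lambda}$ when $\lambda$ is large. Therefore $\chi(\tau)\le\beta+(\log\theta)/2L<\beta$, a contradiction.

The last assertion follows because $\Sigma$ is closed and bounded above.
\ep

\begin{example}
Infinite growth rates do occur, and they have to be discarded. Let $A=\OO_2\otimes\OO_3$, where the generators of the two Cuntz algebras have degrees $1$ and $r$, with $r>0$ irrational. Then $A_0$ is a UHF-algebra. For its trace $\tau$ we have $\dim_\tau A_{k+lr}=2^k3^l$ for $k,l\in\Z$. If $r=\log3/\log2$, then $\chi(\tau)=\log2$ and $\Sigma=\{\log2\}$. Otherwise the dimensions are unbounded on every interval, so $\chi(\tau)=+\infty$ and $\Sigma=\emptyset$.\ee
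\end{example}

\begin{example}\label{ex:tree}
In view of \cite{ALN,NS}, one might hope that $\beta_c$ is the abscissa of convergence of the partition functions $Z_\tau$, at least when $A$ acts faithfully on the Fock module. This is not so.

Take a set $\Omega\subset\Z_+$ of density zero that contains arbitrarily long intervals. Consider the rooted tree in which a vertex of level $n$ has two children if $n\in\Omega$, and one child otherwise. On the $\ell^2$-space $H$ of the vertices, let $s_1$ send each vertex to its first child. Let $s_2$ send it to its second child, or to zero if there is none. Put $A=C^*(s_1,s_2)$, with the dynamics implemented by the level operator.

The projection onto the root is $1-s_1s_1^*-s_2s_2^*$, and it annihilates $A_n$ from the left for $n>0$. So $\cS=(s_1,s_2)$ is a frame, $A_c=\C$, and the Fock module is $H$. As $\dim X_n=2^{|\Omega\cap[0,n)|}$, the partition function is finite for all $\beta>0$.

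On the other hand, $\dim_\tau A_n=\sum_{s\in\cS^n}\tau(s^*s)\le2^n$ for every tracial state $\tau$ on $A_0$. For the normalized trace on the $k$th level, this sum equals $2^{|\Omega\cap[k,k+n)|}$. Let $k$ run through the left endpoints of longer and longer intervals in $\Omega$. Any weak$^*$ cluster point $\tau$ then has $\dim_\tau A_n=2^n$ for all $n\ge0$. Hence $\beta_c=\log2$.\ee
\end{example}

\bigskip

\section{Infinitely generated systems}\label{sec:summable}

\subsection{Summable frames}
If the degrees of a frame are unbounded, then high and low energies are linked by a single step. We therefore have to restrict the dimensions on the whole line.

\begin{definition}
A tracial state $\tau$ on $A_0$ is \emph{tempered} if there are $b\in\R$ and $C>0$ such that $\dim_\tau A_\lambda\le Ce^{b\lambda}$ for all $\lambda\in\R$.
\end{definition}

Restrictions of KMS-states are tempered by Lemma~\ref{lem:traces}(2).

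\begin{theorem}\label{thm:summable}
Assume $(A,\sigma)$ has an $\alpha$-summable frame. Then
\begin{equation}\label{eq:formula}
\max\{\alpha,\beta_c\}=\max\big\{\alpha,\ \sup\{\chi(\tau)\colon\tau\text{ is tempered}\}\big\}.
\end{equation}
More precisely:
\begin{enumerate}
\item a number $\beta>\alpha$ lies in $\Sigma$ if and only if there is a tracial state $\tau$ on $A_0$ such that $\tau\circ E$ is of infinite type and $\sup_{\lambda\in\R}e^{-\beta\lambda}\dim_\tau A_\lambda<\infty$;
\item if $\tau$ is tempered and $\chi(\tau)>\alpha$, then $\chi(\tau)\in\Sigma$;
\item if $\beta_c>\alpha$, then $\beta_c\in\Sigma$, and $\chi(\phi|_{A_0})=\beta_c$ for every KMS$_{\beta_c}$-state $\phi$ of infinite type;
\item if $\beta>\max\{\alpha,\beta_c\}$, then $Z_\tau(\beta)<\infty$ for every tracial state $\tau$ on $A_c$, so the KMS$_\beta$-states on $A$ are in bijection with the tracial states on $A_c$.
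\end{enumerate}
\end{theorem}

For finitely generated systems $\alpha$ is arbitrary, so (4) holds for all $\beta>\beta_c$. Parts (1), (2) and~(4) will follow from a maximum principle for the function $m$.

\begin{lemma}\label{lem:max}
Assume $(A,\sigma)$ has an $\alpha$-summable frame, $\beta>\alpha$ and $\beta\notin\Sigma$. Then there are $\eps>0$ and a function $W\colon\R\to[0,+\infty)$, with $\sum_\mu W(\mu)e^{\eps|\mu|}<\infty$, that have the following property. If $\tau$ is a tracial state on $A_0$ for which $m(\lambda)e^{-\eps|\lambda|}$ is bounded on $\R$, then $\tau\circ E$ is not of infinite type, and
\begin{equation}\label{eq:max}
m(\lambda)\le\sum_{\nu\le0}W(\lambda-\nu)m(\nu)\qquad\text{for all}\quad\lambda\in\R.
\end{equation}
\end{lemma}

\bp
Take $\theta$ from Lemma~\ref{lem:core} and put $\eta=(1-\theta)/3$. Choose a frame $\cX\sqcup\cR$ as in that lemma, with $\sum_{s\in\cR}e^{-\alpha\deg s}\le\eta/2$. Let $\lambda_1,\dots,\lambda_k$ be the degrees of the elements of $\cX$, and let $r=\theta/(\theta+\eta)$. Define functions on the discrete group $\R$ by
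\[
w=\sum_{n\in\Z_+^k}r^{n_1+\dots+n_k}\delta_{n_1\lambda_1+\dots+n_k\lambda_k},\qquad q=\frac1\eta\sum_{s\in\cR}e^{-\beta\deg s}\delta_{\deg s},\qquad V=\sum_{j\ge0}q^{*j}*w.
\]
Fix $\eps\in(0,\beta-\alpha]$ such that $re^{\eps|\lambda_i|}<1$ for all $i$. The norm $\sum_\mu|f(\mu)|e^{\eps|\mu|}$ is submultiplicative under convolution. It is finite for $w$ and at most $1/2$ for $q$, so it is finite for $V$. By construction,
\[
V(0)\ge1,\qquad V(\mu-\lambda_i)\le r^{-1}V(\mu),\qquad q*V\le V.
\]
It follows that for all $\mu$
\begin{equation}\label{eq:V}
\sum_{x\in\cX\sqcup\cR}V(\mu-\deg x)e^{-\beta\deg x}x^*x\le(r^{-1}\theta+\eta)V(\mu)=(1-\eta)V(\mu).
\end{equation}

Now fix $\tau$ and $\lambda$. The sum $S=\sum_\nu V(\lambda-\nu)m(\nu)$ is finite, and $m(\lambda)\le S$. Let $D\subset\R$ be the set of $\nu$ for which \eqref{eq:frame} holds for the frame $\cX\sqcup\cR$. Substituting $\nu'=\nu-\deg x$ and using~\eqref{eq:V}, we get
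\[
\sum_{\nu\in D}V(\lambda-\nu)m(\nu)\le\sum_{\nu'\in\R}e^{-\beta\nu'}\sum_{x\in\cX\sqcup\cR}V(\lambda-\nu'-\deg x)e^{-\beta\deg x}\tau_{\nu'}(x^*x)\le(1-\eta)S.
\]
Hence
\[
\eta\,m(\lambda)\le\eta S\le\sum_{\nu\notin D}V(\lambda-\nu)m(\nu).
\]
Since $D\supset(0,+\infty)$, this proves \eqref{eq:max} with $W=V/\eta$. If $\tau\circ E$ were of infinite type, we would have $D=\R$ and so $m=0$, whereas $m(0)=1$.
\ep

\bp[Proof of Theorem~\ref{thm:summable}]
Formula~\eqref{eq:formula} follows from (2) and (3).

\smallskip

(1) Necessity holds by Lemma~\ref{lem:traces}(2), and sufficiency by Lemma~\ref{lem:max}.

\smallskip

(2) Let $\dim_\tau A_\lambda\le Ce^{b\lambda}$ and $\beta=\chi(\tau)$. Then $\beta\le b$, so $m\le C$ on $(-\infty,0]$. On $[0,+\infty)$ the function $m(\lambda)e^{-\eps\lambda}$ is bounded for every $\eps>0$. If $\beta\notin\Sigma$, then \eqref{eq:max} gives
\[
m(\lambda)\le C\sum_{\mu\ge\lambda}W(\mu)=O(e^{-\eps\lambda})\qquad\text{as}\quad\lambda\to+\infty.
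\]
This contradicts $\chi(\tau)=\beta$.

\smallskip

(3) We have $\beta_c\in\Sigma$ by Lemma~\ref{lem:core}(2). Write $\beta=\beta_c$ and $\gamma=\beta-\alpha>0$. Let $\phi$ be a KMS$_\beta$-state of infinite type and $\tau=\phi|_{A_0}$. As $m\le1$, we have $\chi(\tau)\le\beta$. Suppose the inequality is strict. Then there are $C,\delta>0$ such that $m(\lambda)\le Ce^{-\delta\lambda}$ for all $\lambda\ge0$.

Choose $t>0$ so small that $\delta\gamma/t\ge\alpha$. Since $\beta+t\notin\Sigma$, Lemma~\ref{lem:core} gives a frame $\cX\sqcup\cR$ and $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
c_{\beta+t}(\cX)+\sum_{s\in\cR}e^{-\alpha\deg s}\le e^{-2\kappa}.
\end{equation}
For a word $y\in(\cX\sqcup\cR)^n$, denote by $T(y)\ge0$ the total degree of its letters from $\cR$. By~\eqref{eq:words} we have $\sum_y\phi(yy^*)=1$. On the other hand, \eqref{eq:KMS} and \eqref{eq:kappa} give
\[
\sum_y\phi(yy^*)e^{-t\deg y+\gamma T(y)}\le\sum_ye^{-(\beta+t)(\deg y-T(y))}e^{-\alpha T(y)}\phi(y^*y)\le e^{-2\kappa n}.
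\]
So the words with $t\deg y\le\gamma T(y)+\kappa n$ contribute at most $e^{-\kappa n}$ to $\sum_y\phi(yy^*)$.

Divide the remaining words into classes according to two pieces of data. The first is the sequence of their letters from $\cR$. The second is the number of occurrences of each letter from $\cX$. All words in a class have the same value $T$ of $T(y)$ and the same degree $\lambda>(\gamma T+\kappa n)/t$. By Lemma~\ref{lem:traces}(2), the class contributes at most
\[
m(\lambda)\le Ce^{-\alpha T}e^{-\delta\kappa n/t}.
\]
By~\eqref{eq:kappa}, the sum of $e^{-\alpha T}$ over all finite sequences in $\cR$ is at most $(1-e^{-2\kappa})^{-1}$. Altogether,
\[
1\le e^{-\kappa n}+\frac{C(n+1)^{|\cX|}}{1-e^{-2\kappa}}\,e^{-\delta\kappa n/t}.
\]
This is impossible for large $n$.

\smallskip

(4) View a tracial state $\tau$ on $A_c$ as a state on $A_0$. The quotient map sends approximate units of $\K(A_\lambda)$ to approximate units of $\K(X_\lambda)$, so $\dim_\tau A_\lambda=\dim_\tau X_\lambda$. This number is $0$ for $\lambda<0$ and $1$ for $\lambda=0$.

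Let $\cS$ be the given frame, and choose $b$ with $\sum_{s\in\cS}e^{-b\deg s}\le1$. For $\lambda>0$, identity~\eqref{eq:frame} gives $\dim_\tau A_\lambda\le\sum_s\dim_\tau A_{\lambda-\deg s}$. By summability, the degrees of $\cS$ are bounded below by some $\mu_0>0$. Induction on $\lceil\lambda/\mu_0\rceil$ now shows that $\dim_\tau A_\lambda\le e^{b\lambda}$ for all $\lambda$.

Thus $\tau$ is tempered, and $\chi(\tau)<\beta$ by (2). Hence $m$ is bounded, and \eqref{eq:max} reads $m(\lambda)\le W(\lambda)$. So $Z_\tau(\beta)\le\sum_\lambda W(\lambda)<\infty$. The bijection is obtained from Theorem~\ref{thm:LNY} by normalizing traces.
\ep

\begin{remark}
For infinite frames we have not proved an analogue of Theorem~\ref{thm:modules}. Nor do we know whether every point of $\Sigma\cap(\alpha,+\infty)$, and not just the largest one, is the growth rate of a tempered trace.\ee
\end{remark}

\subsection{Limitations of the formula}
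We finish by showing that the restrictions in~\eqref{eq:formula} cannot be dropped.

\begin{example}
The number $\alpha$ is needed. Let $A=C^*(\N^\times)$, with $\deg v_n=\log n$. Example~\ref{ex:frames}, applied to the primes, gives a frame that is $\alpha$-summable for all $\alpha>1$. For coprime $k$ and $l$, the module $A_{\log(k/l)}$ is generated by $v_kv_l^*$, so its dimension is at most $1$ by \cite[Lemma~3.12]{LNY}. Thus $\chi\le0$, and \eqref{eq:formula} gives $\beta_c\le1$. For $\beta>0$, the product state $\phi(v_kv_l^*)=\delta_{kl}k^{-\beta}$ is a KMS$_\beta$-state with $\|\phi|_I\|=1-\prod_p(1-p^{-\beta})$. It is of infinite type for $\beta\le1$. Hence $\beta_c=1$, although all growth rates are nonpositive.\ee
\end{example}

\begin{example}\label{ex:nogo}
Conditions (C1) and (C2) cannot replace the frame. Let $D$ be the stabilized CAR-algebra. Choose projections $p_n\in D$, $n\in\Z$, of trace $2^n$. Let $B$ be the C$^*$-algebra generated by the finitely supported matrices $(a_{kl})_{k,l\in\Z}$ with $a_{kl}\in p_kDp_l$. Give the $(k,l)$ entry the degree $k-l$, and let $A$ be the unitization of $B$. We compare $A$ with $A'=\OO_2\oplus\C$, where $\OO_2$ carries the gauge action.

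The fixed point algebra of $B$ is $\bigoplus_np_nDp_n$, and each summand has a unique tracial state. For any of these traces, the $k$th spectral subspace has dimension $2^k$. The same holds for $\OO_2$. So for both $A$ and $A'$, the dimension functions of the tracial states on the fixed point algebra are exactly
\[
k\mapsto t\,2^k+(1-t)\delta_{k,0}\qquad(0\le t\le1).
\]
Both systems have crystal $\C$. Both satisfy (C1) and (C2) for $\beta>\log2$, with the first spectral subspace as the only nonzero module.

For $A'$ we have $\beta_c=\log2$. On the other hand, a KMS$_\beta$-state $\phi$ on $A$ satisfies $\phi(p_n)=(2e^{-\beta})^n\phi(p_0)$ for all $n\in\Z$. As $\sum_n\phi(p_n)\le1$, it vanishes on $B$ and is of finite type. So $\beta_c=-\infty$ for $A$.\ee
\end{example}

\bigskip

\end{document}
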